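\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\mathcal E}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conds}[thm]{Condition}
\newtheorem{situ}[thm]{Situation}
\newtheorem{choi}[thm]{Choice}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the linear K-system]{A short construction of the linear K-system of a periodic Hamiltonian}
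\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukaya, Oh, Ohta and Ono proved that the moduli spaces of Floer's equation, for a Morse--Bott Hamiltonian on any closed symplectic manifold, form a linear K-system. We give a short proof which includes the gluing analysis. The obstruction space of a trajectory is a direct sum over the discs in it that resemble one of a fixed list of patterns. This rule is additive under breaking, so the compatibility at the boundary and corners holds by definition. Smoothness of the charts follows from the implicit function theorem on a single neck and an interpolation inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

On a general closed symplectic manifold, multiply covered sphere bubbles prevent the moduli spaces of Floer's equation \cite{Fl} from being regular. Fukaya and Ono \cite{FO} replaced regularity by a Kuranishi structure. Floer cohomology requires such structures on infinitely many moduli spaces at once, the boundary of each being a union of fiber products of the others. Fukaya, Oh, Ohta and Ono collected these requirements in the notion of a \emph{linear K-system} \cite[Chapter 16]{book}, and showed in \cite{main} that Floer's equation meets them. This article gives a new proof of that result.

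\begin{thm}[Theorem \ref{thm:precise}; {\cite[Theorems 1.1 and 2.9]{main}}]\label{thm:main}
Let $(X,\omega)$ be a closed symplectic manifold, $J$ an $\omega$-tame almost complex structure, and $H:X\times S^1\to\R$ a Hamiltonian whose contractible $1$-periodic orbits are Morse--Bott non-degenerate. There is a linear K-system which has the components of the space of capped orbits as its critical submanifolds, and the outer collarings of the compactified moduli spaces of Floer's equation as its spaces of connecting orbits.
\end{thm}

A proof must achieve two things. The obstruction spaces have to be compatible with breaking, and the charts have to be smooth across the strata of broken and nodal curves. The literature proceeds in the following ways.
\begin{enumerate}
\item \emph{Correction on the outer collar} \cite{main}. Each moduli space first receives its own Kuranishi structure. These are then joined to the fiber product structures along cubes attached to the corners, by an induction over the faces of the cubes.
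\item \emph{Component-wise obstruction data} \cite{disk2}. The obstruction spaces are made compatible from the outset, by an inductive choice of so-called quasi-components. This is written for discs; it is pointed out in \cite{main} that it applies here too.
\item \emph{Avoiding smooth gluing.} Implicit atlases \cite{Pa} use topological charts, and global charts \cite{AMS,BX1,Re,BX2} use smoothing theory. Their Floer theoretic versions are written for non-degenerate $H$, and produce structures other than linear K-systems.
\end{enumerate}
In (1) and (2), smoothness is imported from \cite{disk1} and from the long paper \cite{decay}, where the derivatives of every order of the gluing map are estimated along a Newton iteration.

Our method is closest to (2). It rests on three observations.

(A) \emph{Obstruction spaces can be attached to discs instead of curves.} A pattern is an immersed disc in $S^1\times X$ carrying a finite dimensional space of perturbations. A trajectory gets one summand for each occurrence of a pattern in it. An occurrence in a broken trajectory is an occurrence in one of its pieces, and this is the whole proof of compatibility. Nothing is interpolated and there is no induction over corners. The collar is not even needed: the moduli spaces themselves form a linear K-system.

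(B) \emph{Decay of derivatives is automatic.} On a neck of length $T$, the implicit function theorem bounds every derivative of the solution uniformly in $T$. The solution itself converges exponentially as $T\to\infty$. By interpolation so do all its derivatives (Lemma \ref{lem:flat}). Once one neck is understood, a whole Kuranishi chart comes from the ordinary implicit function theorem on a fixed Banach manifold.

(C) \emph{Curves without bubbles are dense in the charts.} Hence effectivity is automatic, and dimensions, orientations and signs need only be computed for cylinders.

Several ingredients are borrowed. The semicontinuity of obstruction spaces, the ambient set, the gluing profile $1/\log T$ and the outer collar come from \cite{FO,disk1,book,main}. Abstract direct sums of perturbation spaces are used in \cite{Pa}. Fixing a parametrization by integral conditions is an idea of Siebert \cite{Sie}. Gluing by a boundary value problem on the neck appears in \cite{KM,RRS,Sim}, and Ishikawa \cite{Is} obtained smooth charts, in symplectic field theory, from estimates of the differentials of implicit functions. The embedding of a tree of spheres in a product of spheres is as in \cite[Appendix D]{MS}. What we believe to be new is the occurrence rule in (A) and the use of interpolation in (B).

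From \cite{main,book,disk1,disk2,decay} we take definitions and conventions only. The results we quote are classical: Gromov--Floer compactness (Theorem \ref{thm:cpt}); elliptic regularity, unique continuation and the Fredholm property for Cauchy--Riemann operators \cite{MS,LM}; the fact that $\overline{\M}_{0,k}$ is a Hausdorff fine moduli space \cite[Appendix D]{MS}; and the gluing of determinant lines (Lemma \ref{lem:FH}). The later parts of \cite{main}, on morphisms and on the computation of Floer cohomology, are separate results which we do not discuss.

\section{Floer's equation and linear K-systems}\label{sec:floer}

Put $S^1=\R/\Z$ and define $X_H$ by $i_{X_{H_t}}\omega=dH_t$. Floer's equation for $u:\R\times S^1\to X$ reads
\begin{equation}\label{eq:floer}
\partial_\tau u+J(\partial_tu-X_{H_t}(u))=0 .
\end{equation}
Let $\Per(H)$ be the set of contractible $1$-periodic orbits. We assume the following throughout.

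\begin{conds}\label{cond:MB}
The map $\gamma\mapsto\gamma(0)$ identifies $\Per(H)$ with a compact submanifold of $X$ whose tangent spaces are the fixed spaces of the linearized time-one map.
\end{conds}

The linearization of \eqref{eq:floer} at $\gamma\in\Per(H)$ is $L=\partial_\tau+A$. Here $A=A_\gamma=J\mathcal L$, and $\mathcal L$ is differentiation along $\gamma$ relative to the linearized flow. By Condition \ref{cond:MB}, $\ker A=T_\gamma\Per(H)$. As $J$ is only tame, $A$ need not be self-adjoint.

\begin{lem}\label{lem:spec}
The only eigenvalue of $A$ on the imaginary axis is possibly $0$, and $\ker A^2=\ker A$.
\end{lem}
\begin{proof}
The form $B(\xi,\eta)=\int\omega(\mathcal L\xi,\eta)\,dt$ is symmetric, since the flow preserves $\omega$. Write $|\xi|^2=\int\omega(\xi,J\xi)\,dt$. If $A\xi=-s\eta$ and $A\eta=s\xi$ with $s\in\R$, then $-s|\eta|^2=B(\xi,\eta)=B(\eta,\xi)=s|\xi|^2$. If $A\xi=\eta$ and $A\eta=0$, then $|\eta|^2=B(\xi,\eta)=B(\eta,\xi)=0$.
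\end{proof}

The operator $A$ is a bounded perturbation of a self-adjoint operator with compact resolvent, and $\Per(H)$ is compact. So we can fix $\delta\in(0,1)$ such that no $A_\gamma$ has a nonzero eigenvalue in the strip $|\mathrm{Re}|\le3\delta$. Let $\Pi$ be the spectral projection onto $\ker A$. On $\ker\Pi$ the resolvent is holomorphic in this strip, and of order $1/|\mathrm{Im}|$ at infinity. By the Fourier transform in $\tau$, a shift of contour and the local elliptic estimate, $L$ has an inverse $Q:L^4\to W^{1,4}$ on $\ker\Pi$-valued functions on $\R\times S^1$, with
\begin{equation}\label{eq:green}
\|Qf\|_{W^{1,4}([i,i+1]\times S^1)}\le C\sum_{j\in\Z}e^{-3\delta|i-j|}\|f\|_{L^4([j,j+1]\times S^1)} .
\end{equation}

Let $\mathfrak G=\pi_2(X)/(\ker\omega\cap\ker c_1)$, with the homomorphisms $E=\omega$ and $\mu=2c_1$. Let $\widetilde{\Per}(H)\to\Per(H)$ be the $\mathfrak G$-covering of orbits $\gamma$ with a class of capping discs $w$, and let $R_\alpha$, $\alpha\in\mathfrak A$, be its components. For $(\gamma,w)\in R_\alpha$ take a Cauchy--Riemann operator $P_{\gamma,w}$ on $w^*TX$, over the disc with a positive cylindrical end, which equals $\partial_\tau+A_\gamma$ far out. It acts on Sobolev spaces with weight $e^{\delta\tau}$. Put
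\[
E(\alpha)=\int w^*\omega+\int H_t(\gamma(t))\,dt,\qquad \mu(\alpha)=\operatorname{ind}P_{\gamma,w},
\]
and let $o_{R_\alpha}$ be the orientation system of $\det P_{\gamma,w}$. Changing $w$ amounts to gluing a complex linear operator on $\PP$ into the cap. This adds $2c_1$ to the index and canonically preserves the orientation line. So $o_{R_\alpha}$ is pulled back from $\Per(H)$, and $E,\mu$ are equivariant. Since $(E,\mu)$ is injective on $\mathfrak G$, the action on $\mathfrak A$ is free. Hence $R_\alpha$ projects diffeomorphically to a component of $\Per(H)$, and $\mathfrak A/\mathfrak G$ is finite.

We recall the language of \cite[Chapter 3]{book}. A \emph{Kuranishi structure} on a compact metrizable space $\M$ assigns to each $\bp\in\M$ a chart $(U_\bp,\Ob_\bp,s_\bp,\psi_\bp)$. It consists of an effective orbifold with corners, a vector bundle, a smooth section, and a homeomorphism of $s_\bp^{-1}(0)$ onto an open neighborhood of $\bp$. To each $\bq\in\operatorname{Im}\psi_\bp$ it assigns a coordinate change. This is an embedding of a neighborhood of $\bq$ in $U_\bq$ into $U_\bp$, preserving isotropy groups and corner strata, and covered by a bundle embedding compatible with $s$ and $\psi$. Along $s_\bq^{-1}(0)$ the derivative of $s_\bp$ must identify the normal bundle with $\Ob_\bp/\Ob_\bq$, and the coordinate changes must satisfy the cocycle condition. Such a space is a \emph{K-space}. As in \cite{disk1,disk2}, Kuranishi structures are compared as germs, that is, after shrinking the charts.

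\begin{defn}[{\cite[Condition 16.1]{book}}]\label{def:Ksys}
Axioms (I)--(III) of a \emph{linear K-system} ask for data $\mathfrak G,\mathfrak A,E,\mu,R_\alpha$ with the properties just found. The others ask for K-spaces $\M(\alpha_-,\alpha_+)$ as follows.
\begin{enumerate}
\item[(IV)] There are maps $\ev_\pm:\M(\alpha_-,\alpha_+)\to R_{\alpha_\pm}$, given by compatible smooth maps on the charts, and $\ev_+$ is a submersion on each corner stratum of each chart.
\item[(V)] $\M(\alpha_-,\alpha_+)=\emptyset$ if $E(\alpha_-)\ge E(\alpha_+)$.
\item[(VI)] $\dim\M(\alpha_-,\alpha_+)=\mu(\alpha_+)-\mu(\alpha_-)-1+\dim R_{\alpha_+}$.
\item[(VII)] There are isomorphisms $\ev_+^*(\det TR_{\alpha_+}\otimes o_{R_{\alpha_+}})\cong o_{\M(\alpha_-,\alpha_+)}\otimes\ev_-^*o_{R_{\alpha_-}}$.
\item[(VIII)] $\mathfrak G$ acts on all these data, covering its action on $\mathfrak A$.
\item[(IX)] Given $\alpha_-$ and $E_0$, only finitely many $\alpha_+$ with $E(\alpha_+)\le E(\alpha_-)+E_0$ have $\M(\alpha_-,\alpha_+)\ne\emptyset$.
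\item[(X)] The normalized boundary of $\M(\alpha_-,\alpha_+)$ is isomorphic to
\[
\coprod_\alpha(-1)^{\dim\M(\alpha,\alpha_+)}\,\M(\alpha,\alpha_+)\times_{R_\alpha}\M(\alpha_-,\alpha).
\]
\item[(XI)] The normalized corner $\widehat S_k\M(\alpha_-,\alpha_+)$ is isomorphic to the disjoint union of the analogous fiber products with $k+1$ factors.
\item[(XII)] Under these isomorphisms the covering $\widehat S_l\widehat S_k\to\widehat S_{k+l}$ is the identity on each fiber product.
\end{enumerate}
The isomorphisms in (X) and (XI) must respect $\ev_\pm$ and the action of $\mathfrak G$.
\end{defn}

The compactified moduli space $\M(\alpha_-,\alpha_+)$ of \eqref{eq:floer} and its outer collaring are defined in the next section.

\begin{thm}\label{thm:precise}
Assume Condition \ref{cond:MB}.
\begin{enumerate}
\item The compact spaces $\M(\alpha_-,\alpha_+)$ carry Kuranishi structures with corners which, with the $R_\alpha$ and $o_{R_\alpha}$, form a linear K-system.
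\item So do the outer collarings $\M(\alpha_-,\alpha_+)^{\boxplus1}$.
\item The structures in (2) restrict to those in (1) on $\M(\alpha_-,\alpha_+)$, and are products in the collar directions outside it.
\end{enumerate}
\end{thm}

\section{The compactified moduli space}\label{sec:cpt}

\subsection{Stable trajectories}
Let $\Sigma$ be a nodal Riemann surface of genus $0$ with two distinct smooth points $z_\pm$. The nodes and $z_\pm$ are the \emph{special points}. The chain of components from $z_-$ to $z_+$ is the \emph{mainstream}, the nodes between its members are the \emph{transit points}, and the other components are \emph{bubbles}. Let $\dot\Sigma$ be the complement of $z_\pm$ and the transit points.

\begin{defn}
A \emph{curve} $\bx$ consists of such a $\Sigma$ and the following data.
\begin{enumerate}
\item An identification of each mainstream component of $\dot\Sigma$ with $\R\times S^1$, holomorphic, given up to translation in $\tau$, with $+\infty$ on the side of $z_+$. Let $\theta:\dot\Sigma\to S^1$ be the coordinate $t$, extended as a constant over each tree of bubbles.
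\item A continuous map $u:\dot\Sigma\to X$, smooth on each component. At each end it converges uniformly to an element of $\Per(H)$, the same one on the two sides of a transit point.
\end{enumerate}
We write $\bar u=(\theta,u):\dot\Sigma\to S^1\times X$, and $\ev_\pm(\bx)$ for the limits at $z_\pm$. Isomorphisms are biholomorphisms preserving $z_\pm$ and $\bar u$. A \emph{stable trajectory} is a curve with finite automorphism group such that
\[
\bar\partial_Hu:=(du-X_{H_\theta}(u)\otimes d\theta)^{0,1}=0 .
\]
\end{defn}

This equation is \eqref{eq:floer} on the mainstream and the Cauchy--Riemann equation on bubbles. Call a component \emph{trivial} if it is a constant bubble or a cylinder with $\partial_\tau u=0$. Stability means that trivial components have at least three special points. On a nontrivial component $\bar u$ is somewhere an immersion. The \emph{energy} is the integral of the nonnegative form $\bar u^*(\omega+dH\wedge dt)$; it is positive for a stable trajectory.

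Let $\M(\alpha_-,\alpha_+)$ be the set of isomorphism classes of stable trajectories such that $\ev_-$ lifts to some $(\gamma_-,w)\in R_{\alpha_-}$ and $(\ev_+,w\#u)\in R_{\alpha_+}$. Their energy is $E(\alpha_+)-E(\alpha_-)$. The \emph{outer collaring} $\M(\alpha_-,\alpha_+)^{\boxplus1}$ consists of such trajectories with a \emph{label} in $[-1,0]$ at each transit point. It contains $\M(\alpha_-,\alpha_+)$ as the part where all labels vanish. From now on every curve carries labels. We allow them to range over $(-\infty,0]$, and restrict them only at the end of Section \ref{sec:kura}.

\subsection{Frames and topology}
Let $\bp$ be a curve and $I$ the set of its components. Root the tree $I$ at the component containing $z_+$, and write $j^+$ for the parent of $j$. Choose on each component a coordinate $z_j$ which is $\infty$ at the special point nearest to $z_+$; on the mainstream take $z_j=e^{2\pi(\tau+it)}$. Extend $z_j$ continuously by constants to the other components. We call $(z_j)$ a \emph{frame} of $\bp$.

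Consider the nodal curves
\begin{equation}\label{eq:family}
\Sigma_{a,\sigma}=\{z\in(\PP)^I\mid z_{j^+}=a_j+\lambda(\sigma_j)z_j\text{ for all $j$ other than the root}\}.
\end{equation}
For $\lambda(\sigma_j)=0$ the equation means ``$z_{j^+}=a_j$ or $z_j=\infty$''. For a bubble $j$ we take $a_j,\sigma_j\in\C$. For a mainstream component we take $a_j=0$ and $\sigma_j\in\R$. The gluing profile is
\[
\lambda(\sigma)=\frac{\sigma}{|\sigma|}\exp\bigl(-e^{1/|\sigma|}\bigr),
\]
except that $\lambda(0)=0$, and $\lambda(\sigma_j)=0$ for a mainstream $j$ with $\sigma_j\le0$. In the last case $\sigma_j$ is the label of the transit point.

The frame identifies the domain of $\bp$ with one member of \eqref{eq:family}, and we consider only nearby parameters. The point $z_+$ is $(\infty,\dots,\infty)$, and $z_-$ is the zero of the lowest mainstream coordinate. We put $2\pi\theta=\arg z_j$ for any mainstream $j$ with $z_j\ne0,\infty$. A \emph{$\bp$-framed curve} is a curve with domain $\Sigma_{a,\sigma}$.

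Framed curves \emph{converge} if $(a,\sigma)$ converges and the closures of the graphs of $\bar u$ converge in the Hausdorff metric of $(\PP)^I\times S^1\times X$. This says that the maps converge locally uniformly away from the special points, and that near a special point they stay close to its image, which is a point or an orbit. Stable trajectories converge to $\bp$ if they have $\bp$-framed representatives which do. This is the usual topology on $\M(\alpha_-,\alpha_+)$ and on its outer collaring \cite[Sections 3.2 and 5.1]{main}, written in coordinates. A framed curve close to a stable trajectory is itself one as soon as $\bar\partial_Hu=0$.

\begin{thm}[Gromov--Floer compactness; {\cite[Sections 10, 11, 19]{FO}}]\label{thm:cpt}
The unlabeled stable trajectories of energy at most $E_0$ form a compact metrizable space. Each $\M(\alpha_-,\alpha_+)$ is open and closed in the space of all unlabeled stable trajectories.
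\end{thm}

The proof in \cite{FO} is written for isolated orbits. It uses this only to know that a long cylinder of small energy stays near a single orbit. Under Condition \ref{cond:MB} this is Remark \ref{rem:drift} below.

Let $G=\prod_{j\in I}G_j$, where $G_j=\R_{>0}$ on the mainstream and $G_j$ is the affine group of $\C$ for a bubble. It acts on $(\PP)^I$. So does $\Gamma=\Aut(\bp)$, by permutations of the factors and affine maps, normalizing $G$. Thus $\Gamma$ and a neighborhood of $1\in G$ act on the framed curves near $\bp$, by changing the frame.

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item These actions are smooth on the parameters $(a,\sigma)$.
\item Let $\bq$ be a $\bp$-framed curve and $I'=\{j\mid\lambda(\sigma_j)\ne0\text{ at }\bq\}$. Then $(z_j)_{j\notin I'}$ is a frame of $\bq$. Near $\bq$, a $\bp$-framed curve is the same as a $\bq$-framed curve together with $(a_j,\sigma_j)_{j\in I'}$. This correspondence is a homeomorphism, and a diffeomorphism on parameters. The group $\prod_{j\in I'}G_j$ fixes the $\bq$-framed curve and acts locally simply transitively on $(a_j,\sigma_j)_{j\in I'}$.
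\end{enumerate}
\end{lem}
\begin{proof}
Substitute the new coordinates in \eqref{eq:family}, or eliminate the $z_j$ with $j\in I'$. Each remaining equation keeps its form. Its $a_j$ changes smoothly, and its $\lambda$ is multiplied by a smooth nonzero factor $B$, positive on the mainstream. The solution of $\lambda(\sigma')=B\lambda(\sigma)$ is
\[
\sigma'=\frac{B}{|B|}\,\sigma\,\Bigl(1+|\sigma|\log\bigl(1-e^{-1/|\sigma|}\log|B|\bigr)\Bigr)^{-1},
\]
while $\sigma'=\sigma$ for labels. The bracket differs from $1$ by a function flat at $\sigma=0$, so $\sigma'$ is smooth in $(B,\sigma)$.
\end{proof}

Let $\DD$ be the open unit disc. A \emph{disc} in a curve is a biholomorphism $\phi$ from $\PP$ to a component which sends $\infty$ to the special point nearest to $z_+$. We shall look only at $\phi|_{\overline\DD}$. Discs $\phi_n$ in framed curves $\bx_n\to\bp$ \emph{converge} to a disc $\phi$ in the component $j$ of $\bp$ if the affine maps $z_j\circ\phi_n$ converge to $z_j\circ\phi$.

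\begin{lem}\label{lem:discs}
Let $\bp$ be a stable trajectory, $\bx_n\to\bp$ framed curves, and $\phi_n$ discs in $\bx_n$ such that $\phi_n(\DD)$ contains no special point. Suppose that $\bar u_n\circ\phi_n$ converges in $C^1_{\rm loc}(\DD)$ to an immersion. Then a subsequence of $\phi_n$ converges to a disc $\phi$ in $\bp$, and $\phi(\DD)$ contains no special point.
\end{lem}
\begin{proof}
Each $z_j\circ\phi_n$ is affine or constant. Along a subsequence it converges either to an invertible affine map, or to a constant locally uniformly off one point of $\C$. Suppose the latter happens for all $j$. Then $\phi_n$ converges to a single point of $\Sigma_\bp$ on some open subset of $\DD$. The limit of $\bar u_n\circ\phi_n$ maps this subset into a point or into the graph of an orbit, so it is not an immersion. Hence $\phi_n$ converges to a disc $\phi$ in some component $j$.

Suppose that $\phi(\zeta)$ is special for some $\zeta\in\DD$, and let $B$ be a small neighborhood of $\zeta$. Since $\phi_n(B)$ contains no node, it is the full preimage of $z_j\phi_n(B)$ under $z_j$. So for large $n$ it contains all points of $\bx_n$ close to the fiber of $z_j:\Sigma_\bp\to\PP$ through $\phi(\zeta)$. By stability this fiber contains $z_-$ or a nonconstant bubble. The first is excluded by assumption. The second is excluded because $\bar u_n\phi_n(B)$ has small diameter.
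\end{proof}

\section{Analysis on a neck}\label{sec:neck}

\begin{situ}\label{situ:neck}
For $4\le T<\infty$ and $\vartheta\in S^1$, the neck $Z_T=[0,T]\times S^1$ has left coordinates $(\tau,t)$ and right coordinates $(\tau',t')=(\tau-T,t-\vartheta)$. Put $x=e^{2\pi(\tau'+it')}$. The neck $Z_\infty$ is the disjoint union of $\{\tau\ge0\}$, on which $x=0$, and $\{\tau'\le0\}$. We study the equation
\begin{equation}\label{eq:neck}
\partial_\tau v+J(t,v)\partial_tv+\Psi(t,v)+\Xi(b,x,v)=0
\end{equation}
for small maps $v:Z_T\to\R^{\dim X}$, in two cases.
\begin{enumerate}
\item \emph{Near an orbit $\gamma$.} The graphs of the nearby orbits form a submanifold of $S^1\times X$ with orientable, hence trivial, normal bundle. So there are coordinates on $X$ depending on $t\in S^1$, centered at $\gamma(t)$, in which the nearby orbits are the constants in a linear subspace $K$. Then \eqref{eq:floer} has the form \eqref{eq:neck} with $\Xi=0$ and $\Psi(t,\cdot)|_K=0$. Here $\vartheta=0$.
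\item \emph{Near a point of $X$.} Here $K=\R^{\dim X}$, $J$ is independent of $t$, and $\Psi=0$. The term $\Xi$ is any smooth function which vanishes when $x=0$ or $b=0$, where $b\in\C^2$ is a parameter.
\end{enumerate}
A solution on $Z_\infty$ is required to converge uniformly to the same element of $K$ on both halves. In both cases the linearization at $v=0$, $b=0$ is $L=\partial_\tau+A$ with $\ker A=K$, and \eqref{eq:green} holds. $\blacksquare$
\end{situ}

For $c\in\{\delta,2\delta\}$ we use the weight $e^{c\,\mathrm{dist}(\cdot,\partial Z_T)}$. Let $k(v)\in K$ be the value of $\Pi v$ at $\tau=T/2$, or the common limit if $T=\infty$. Let $\mathcal X_T$ be the Banach space with norm
\[
\|v\|_c=|k(v)|+\|v-k(v)\|_{W^{1,4}_c},
\]
and let $\mathcal Y_T=L^4_c$. Unless stated otherwise $c=\delta$. All constants below are independent of $T$ and $\vartheta$.

Let $\mathcal H_{\rm l}$ be the space of $\ker\Pi$-valued $W^{1,4}$ solutions of $Lh=0$ on $\{\tau\ge0\}$. Take a cutoff function $\chi(\tau)$ equal to $1$ near the left end of $Z_T$ and to $0$ near the right end. With $v^\perp=(1-\Pi)v$, put
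\[
\beta_{\rm l}v=\chi v^\perp-Q\bigl(L(\chi v^\perp)\bigr)\in\mathcal H_{\rm l},
\]
where $L(\chi v^\perp)$ is extended by zero. This does not depend on $\chi$, because $QL$ is the identity on functions with compact support in the interior. So it depends only on $v$ near $\tau=0$. Define $\mathcal H_{\rm r}$ and $\beta_{\rm r}$ in the same way from the right coordinates. The \emph{boundary datum} of $v$ is
\[
\beta v=(\Pi v|_{\tau=0},\beta_{\rm l}v,\beta_{\rm r}v)\in\mathcal H:=K\oplus\mathcal H_{\rm l}\oplus\mathcal H_{\rm r}.
\]

\begin{lem}\label{lem:lin}
For both weights, $(L,\beta):\mathcal X_T\to\mathcal Y_T\oplus\mathcal H$ has a uniformly bounded inverse.
\end{lem}
\begin{proof}
For $h\in\mathcal H_{\rm l}$ we have $(1-\chi)h=-Q(\chi'h)$. Hence $\beta_{\rm l}h=h$, and $h$ decays like $e^{-3\delta\tau}$. If instead $v^\perp$ extends to $\tau\le0$ as a $W^{1,4}$ solution of $Lv^\perp=0$, then $QL(\chi v^\perp)=\chi v^\perp$ and $\beta_{\rm l}v=0$. The same holds on the right. Therefore
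\[
v=k+\int_0^\tau\Pi f\,d\tau+Q(1-\Pi)f+h_{\rm l}+h_{\rm r}
\]
solves $Lv=f$, $\beta v=(k,h_{\rm l},h_{\rm r})$. (For $T=\infty$ the integral runs through both halves, and the last three terms are taken on each half separately.) The bound follows from \eqref{eq:green} and Young's inequality. For the term $\Pi v-k(v)=\int_{T/2}^\tau\Pi f$ one uses that the weight increases exponentially toward the middle.

Suppose $Lv=0$ and $\beta v=0$. Then $\Pi v=0$. For $T=\infty$ the two halves of $v$ are $\beta_{\rm l}v$ and $\beta_{\rm r}v$. For $T<\infty$, computing $\beta_{\rm l}$ with $\chi$ and $\beta_{\rm r}$ with $1-\chi$ gives $v=\beta_{\rm l}v+\beta_{\rm r}v$. So $v=0$.
\end{proof}

Given $r>0$, we relate the neck to the gluing parameter by
\begin{equation}\label{eq:Tsigma}
\lambda(\sigma)=r^2e^{-2\pi(T+i\vartheta)} .
\end{equation}

\begin{lem}\label{lem:flat}
Let $g(T,\vartheta,y)$ be a smooth map to a Banach space, defined for large $T$ and for $y$ in an open ball of a Banach space. Suppose that each derivative of $g$ is bounded and that $\|g\|\le Ce^{-cT}$ with $c>0$. Then $g$, extended by zero to $T=\infty$, is a smooth function of $(\sigma,y)$.
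\end{lem}
\begin{proof}
Taylor's formula gives $\|dg\|\le\frac2s\sup\|g\|+\frac s2\sup\|d^2g\|$, the suprema being taken over a ball of radius $s$. With $s=e^{-cT/2}$ we get $\|dg\|\le Ce^{-cT/2}$ for $y$ in any smaller ball. By induction every derivative of $g$ decays exponentially in $T$. Since $2\pi T=e^{1/|\sigma|}+2\log r$, the derivatives of $T$ and $\vartheta$ in $\sigma$ are bounded by powers of $T$. So all derivatives of $g$ in $(\sigma,y)$ vanish to infinite order as $\sigma\to0$.
\end{proof}

\begin{prop}\label{prop:neck}
There are $\epsilon>0$ and a ball $\mathcal B$ around $0$ in $\C^2\oplus\mathcal H$ such that the following holds for all $T\le\infty$, all $\vartheta$, and all $(b,h)\in\mathcal B$.
\begin{enumerate}
\item Equation \eqref{eq:neck} has exactly one solution $v$ with $\sup|v|<\epsilon$ and $\beta v=h$. It satisfies $\|v\|_{2\delta}\le C(|b|+\|h\|)$.
\item The linearization of \eqref{eq:neck} at $v$, together with $\beta$, is an isomorphism $\mathcal X_T\to\mathcal Y_T\oplus\mathcal H$.
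\item The solution depends smoothly on $(\sigma,b,h)$ where $T<\infty$. For every $\ell$, its restrictions to $\{\tau\le\ell\}$ and $\{\tau'\ge-\ell\}$ are smooth $W^{1,4}$-valued functions of $(\sigma,b,h)$ also near the points where $T=\infty$.
\item Statements (1) and (2) hold on a single half-cylinder, with the data at its boundary circle in place of $\beta$. The solution and its limit are smooth in the data.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: an a priori estimate.} Let $v=k+v^0$, $k=k(v)$, be a solution with $\sup|v|\le\epsilon$. Since $\Psi$ vanishes on $K$, we have pointwise
\[
|Lv|\le C\epsilon\,(|v^0|+|\partial_tv^0|)+C|b||x| .
\]
For small $\epsilon$, Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:apriori}
\|v\|_{2\delta}\le C(|b|+\|\beta v\|),
\end{equation}
provided the left side is finite. This is clear for $T<\infty$. For $T=\infty$, apply \eqref{eq:apriori} to the initial segments of each half. Their boundary data are bounded, by local elliptic estimates. Letting the length tend to infinity shows $\|v\|_{2\delta}<\infty$.

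\emph{Step 2: existence and uniform bounds.} Fix $(T,\vartheta)$. If $T<\infty$, identify $Z_T$ with the neck for $(T+\Delta_1,\vartheta+\Delta_2)$ by
\[
(\tau,t)\mapsto(\tau,t)+\chi(\tau)(\Delta_1,\Delta_2),
\]
where now $\chi$ rises from $0$ to $1$ on $[T/2,T/2+1]$. This preserves the left coordinates near the left end and the right coordinates near the right end, and so preserves $\beta$. In \eqref{eq:neck} it replaces $\partial_\tau$ by $(1+\chi'\Delta_1)^{-1}(\partial_\tau-\chi'\Delta_2\partial_t)$ and $x$ by $xe^{2\pi(\chi-1)(\Delta_1+i\Delta_2)}$.

Each term of the resulting equation is a smooth function of $(\Delta,b,k,v^0)$ multiplied by a component of $v^0$, $dv^0$ or $x$. Also $W^{1,4}\subset C^0$ with a uniform constant. So the equation and $\beta$ define a map $\mathcal F(\Delta,b,\cdot):\mathcal X_T\to\mathcal Y_T\oplus\mathcal H$ which is smooth on a ball of fixed radius, each derivative being bounded independently of $(T,\vartheta)$. Its differential in $v$ at the origin is $(L,\beta)$.

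By Lemma \ref{lem:lin} and the implicit function theorem, $\mathcal F(\Delta,b,v)=(0,h)$ has a unique solution in a ball of fixed radius, for small $(\Delta,b,h)$. On that ball the differential is invertible and
\begin{equation}\label{eq:lip}
\|v-v'\|_\delta\le C\|\mathcal F(\Delta,b,v)-\mathcal F(\Delta,b,v')\| .
\end{equation}
Each derivative of the solution in $(\Delta,b,h)$ is uniformly bounded. By Step 1, for small $\mathcal B$ every solution as in (1) lies in this ball. This proves (1), (2) and the first part of (3). The proof of (4) is the same.

\emph{Step 3: the limit $T\to\infty$.} Let $v_\infty=k+v^0$ be the solution on $Z_\infty$. Cut off both halves of $v^0$ within distance $1$ of the middle of $Z_T$, and add $k$. We get $v'$ on $Z_T$ with $\beta v'=h$. Its error in \eqref{eq:neck} has two sources. The cutoff contributes $O(e^{-\delta T})$, by the estimate with weight $2\delta$, at a place where the weight of $\mathcal Y_T$ is $e^{\delta T/2}$. The term $\Xi$ on $\{\tau\le T/2+1\}$ is $O(e^{-2\pi(T-\tau)})$. So the error is $O(e^{-\delta T/2})$ in $\mathcal Y_T$. By \eqref{eq:lip}, the solution $v_T$ satisfies $\|v_T-v'\|_\delta\le Ce^{-\delta T/2}$.

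Let $g$ be the restriction of $v_T-v_\infty$ to $\{\tau\le\ell\}$ or $\{\tau'\ge-\ell\}$. It is $O(e^{-\delta T/2})$, and its derivatives in $(T,\vartheta,b,h)$ are bounded by Step 2. Lemma \ref{lem:flat} completes the proof.
\end{proof}

\begin{rem}\label{rem:drift}
On a long Floer cylinder of small energy, every interior unit segment is $C^1$-close to some orbit, by the mean value inequality. Center the coordinates at the first of these orbits. On any initial segment with $|v|\le\epsilon$ the datum $\beta v$ is small, because $\beta_{\rm l}$ and $\beta_{\rm r}$ vanish on $K$. By \eqref{eq:apriori}, $|v|$ is small there and so never reaches $\epsilon$. Thus the cylinder stays close to one orbit.
\end{rem}

\section{Construction of the Kuranishi structures}\label{sec:kura}

\subsection{Statement}
This section proves the following.

\begin{thm}\label{thm:kura}
The spaces $\M(\alpha_-,\alpha_+)$ and $\M(\alpha_-,\alpha_+)^{\boxplus1}$ carry Kuranishi structures with corners which satisfy Axiom (IV) and Theorem \ref{thm:precise} (3).
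\end{thm}

\subsection{Patterns}
Fix an embedding $S^1\times X\subset\R^N$ and a nonzero function $\rho\ge0$ in $C_c^\infty(\frac12\DD)$. Let $\mathfrak a$ be the real $4$-dimensional space of affine holomorphic vector fields on $\C$. For an immersion $f:\overline\DD\to S^1\times X$ and a map $g$ to $S^1\times X$, define $\Lambda_f(g)\in\mathfrak a^*$ by
\[
\Lambda_f(g)(\eta)=\int_\DD\rho\,\langle g-f,df(\eta)\rangle .
\]
For affine $\varphi$, the differential of $\varphi\mapsto\Lambda_f(g\circ\varphi)$ at the identity is the bilinear form $\int\rho\langle dg(\eta'),df(\eta)\rangle$. It is positive definite for $g=f$.

\begin{defn}
A \emph{pattern} $c$ consists of:
\begin{enumerate}
\item an immersion $f:\overline\DD\to S^1\times X$;
\item a number $\epsilon_c>0$ so small that every $g$ with $\|g-f\|_{C^1(\DD)}\le\epsilon_c$ is an immersion for which the above form is non-degenerate;
\item a finite dimensional complex vector space $\Ob_c$, with a real linear map $\nu_c$ to the smooth compactly supported sections of $TX$ over $\frac12\DD\times X$;
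\item two positive numbers $\ell_c$ and $E_c$.
\end{enumerate}
A \emph{placement} of $c$ in a curve is a disc $\phi$, with no special point in $\phi(\frac12\overline\DD)$, which is a non-degenerate zero of $\phi\mapsto\Lambda_f(\bar u\circ\phi)$. We regard it as a pair $(c,\phi)$.
\end{defn}

By a change of variables in the integral, $\Lambda_f(\bar u\circ\phi)$ is an affine function of $\bar u$ whose coefficients are smooth in $\phi$. So it is smooth in $(\phi,\bar u)$ for the $C^0$ norm on $\bar u$. By the implicit function theorem, a placement in $\bp$ has a unique \emph{continuation} to each nearby framed curve, and this depends smoothly on $\bar u$. In particular no derivative is lost. By uniqueness, continuation commutes with the changes of frame in Lemma \ref{lem:frames}.

For a finite set $O$ of placements in a curve, put $\Ob_O=\bigoplus_{(c,\phi)\in O}\Ob_c$. For $e\in\Ob_O$ put
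\[
\nu(e)=\sum_{(c,\phi)\in O}\phi_*\bigl(\nu_c(e_{c,\phi})(\zeta,u\circ\phi(\zeta))\otimes d\bar\zeta\bigr).
\]
The map $\nu$ need not be injective. The \emph{thickened equation} is
\begin{equation}\label{eq:thick}
\bar\partial_Hu=\nu(e).
\end{equation}

Let $D_\bp$ be the linearization of $\bar\partial_H$ at a stable trajectory $\bp$. We use cylindrical coordinates at all special points. The domain consists of the $W^{1,4}_{\rm loc}$ sections which converge, with weight $e^{\delta|\tau|}$, to a vector tangent to $\Per(H)$ or to $X$ as appropriate, with equal limits on the two sides of a node. The target is $L^4_\delta$. This operator is Fredholm.

\begin{defn}
A finite set $O$ of placements in $\bp$ is \emph{sufficient} if
\[
(\xi,e)\mapsto\bigl(D_\bp\xi-\nu(e),\ \xi(z_+)\bigr)\in L^4_\delta\oplus T_{\ev_+(\bp)}\Per(H)
\]
is onto.
\end{defn}

\begin{lem}\label{lem:suff}
\begin{enumerate}
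\item Cut $\bp$ at transit points. A union of sufficient sets for the pieces is sufficient for $\bp$.
\item In each nontrivial component $j$ of $\bp$ take a disc $\phi_j$ such that $\phi_j(\overline\DD)$ contains no special point and $f_j=\bar u\circ\phi_j$ is an immersion on $\overline\DD$. There are patterns $c_j$ with immersions $f_j$, and with arbitrary $\ell_{c_j},E_{c_j}$, for which $\{(c_j,\phi_j)\}$ is sufficient.
\end{enumerate}
\end{lem}
\begin{proof}
Solve the equation on one piece or component at a time, starting at $z_+$. Each step prescribes the limit at the next node. This proves (1). For (2) it remains to treat a single component, with the limit at $z_j=\infty$ prescribed; we may take that limit to be zero. The operator is Fredholm, so it suffices to reach smooth data of compact support.

On a constant bubble, $\bar\partial\xi=\eta$ has a solution with $\xi(\infty)=0$. On a trivial cylinder, $Q(1-\Pi)\eta-\int_\tau^\infty\Pi\eta$ is a solution. On a nontrivial component, no nonzero element of the cokernel vanishes on $\phi_j(\frac12\DD)$, by unique continuation. So finitely many sections supported there span a complement of the image. Extend them from the graph of $u\circ\phi_j$ to $\frac12\DD\times X$, and take their complex span as $\Ob_{c_j}$.
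\end{proof}

\subsection{The thickened moduli space}
Let $O$ be a finite set of placements in $\bp$. A \emph{framed solution} is a $\bp$-framed curve near $\bp$, with $e\in\Ob_O$, which satisfies \eqref{eq:thick} for the continuation of $O$. By elliptic regularity, convergent framed solutions converge in $C^\infty_{\rm loc}$ away from the special points.

\begin{prop}\label{prop:mfd}
If $O$ is sufficient, an open neighborhood $\widetilde V(\bp,O)$ of $(\bp,0)$ in the space of framed solutions is a smooth manifold with the following properties.
\begin{enumerate}
\item A continuous map from a manifold $S$ to $\widetilde V(\bp,O)$ is smooth if and only if $a,\sigma,e$ are smooth on $S$ and the maps $u$ are jointly smooth away from the special points.
\item The maps $\ev_\pm$ are smooth and $(a,\sigma,\ev_+)$ is a submersion. The tangent space to a fiber of $(a,\sigma)$ is the kernel of the linearization of \eqref{eq:thick} in $(u,e)$.
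\item At each point with $e=0$, the continuation of $O$ is sufficient.
\end{enumerate}
\end{prop}
\begin{proof}
Take $r>0$ small. Cut $\Sigma_{a,\sigma}$ along the circles $|z_j|=1/r$ and $|z_{j^+}-a_j|=r$, and along $|z_j|=r$ for the lowest mainstream component. We obtain two half-cylinders at $z_\pm$, one neck for each node of $\bp$, and a compact thick part. On the neck of $j$ put
\[
e^{2\pi(\tau+it)}=rz_j,\qquad x=(z_{j^+}-a_j)/r .
\]
Then \eqref{eq:Tsigma} holds with $\sigma=\sigma_j$. For small $r$ the supports of the placements lie in the thick part. Identify the thick parts with a fixed surface by diffeomorphisms, smooth in $a$, which are translations near the boundary circles and the identity on these supports.

At transit points and at $z_\pm$ we are in Situation \ref{situ:neck} (1). On the neck of a bubble, \eqref{eq:family} shows that the mainstream coordinate is $b_0+b_1x$. Here $b_0,b_1$ are smooth in $(a,\sigma)$, $b_0\ne0$ and $|b_1|\le r$. Thus $2\pi\theta=\arg(b_0+b_1x)$, and the Hamiltonian term is a smooth function of $(b_0,b_1x,u)$ which vanishes when $b_1x=0$. This is Situation \ref{situ:neck} (2) with $b=(b_0-b_0(\bp),b_1)$. For small $r$, the restriction of $\bp$ to each neck and half-cylinder is one of the solutions of Proposition \ref{prop:neck}.

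Take as unknowns $(a,\sigma)$, $e$, a $W^{1,4}$ map $u$ on the thick part, and the data $h$ of all necks and half-cylinders. Let $v=v(a,\sigma,h)$ be the solutions with these data. Consider the equations
\begin{equation}\label{eq:reduced}
\bar\partial_Hu-\nu(e)=0\ \text{ on the thick part},\qquad u-v=0\ \text{ on its boundary}.
\end{equation}
They take values in $L^4$ and in the trace space $W^{3/4,4}$. By Proposition \ref{prop:neck} they are smooth on a fixed Banach manifold.

A zero of \eqref{eq:reduced} fits together to a $W^{1,4}_{\rm loc}$, hence smooth, solution of \eqref{eq:thick}. It depends continuously on the unknowns as a framed curve, by Proposition \ref{prop:neck} (1) and (3). Conversely, a framed solution near $(\bp,0)$ is $C^0$-small on the necks, and its restrictions $u$ and $h=\beta v$ depend continuously on it. By uniqueness on the necks it is a zero of \eqref{eq:reduced}. So the two spaces are homeomorphic near $(\bp,0)$.

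Linearize \eqref{eq:reduced} and $\ev_+$ in $(u,h,e)$ at a zero. By Proposition \ref{prop:neck} (2), the linearized equation on each neck is onto, and its kernel is parametrized by the variation of $h$. Also, every boundary value extends to the thick part. Hence this linearization has the same kernel as that of \eqref{eq:thick} and $\ev_+$ on the whole curve, and one is onto if and only if the other is. The same is true without $\ev_+$. At $\bp$ they are onto, with finite dimensional kernel. The implicit function theorem now gives the manifold and (2). Surjectivity is open, which gives (3).

The maps $u$ form a smooth $W^{1,4}_{\rm loc}$-valued family away from the special points. By elliptic regularity, applied to the equation and its derivatives in the parameters, they are jointly smooth. This is one half of (1). Finitely many point evaluations, together with $e$, separate the elements of the kernel at $\bp$. So after shrinking, $(a,\sigma,e)$ and finitely many values of $u$ define an immersion of $\widetilde V(\bp,O)$. A continuous map whose composition with an immersion is smooth is itself smooth. This is the other half.
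\end{proof}

\subsection{Occurrences}
Let $(c,\phi)$ be a placement in a stable trajectory. The point $\phi(0)$, or the root of its tree of bubbles, lies at some height $\tau_0$ on a mainstream component. The \emph{window} of the placement is the part $|\tau-\tau_0|\le\ell_c$ of this component, together with the bubbles attached to it.

\begin{defn}\label{def:occ}
The placement is an \emph{occurrence} of $c$ if
\begin{enumerate}
\item $\phi(\DD)$ contains no special point and $\|\bar u\circ\phi-f\|_{C^2(\DD)}\le\epsilon_c$;
\item the window has energy at least $E_c$.
\end{enumerate}
It is \emph{strict} if $\phi(\overline\DD)$ contains no special point, the inequality in (1) is strict, and the part $|\tau-\tau_0|<\ell_c$ of the window has energy greater than $E_c$.
\end{defn}

Strict occurrences continue to strict occurrences in nearby trajectories. Condition (2) keeps the patterns made for trajectories of large energy out of those of small energy.

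By Theorem \ref{thm:cpt}, the energies of stable trajectories form a sequence $E_1<E_2<\cdots$ which is finite or tends to infinity.

\begin{lem}\label{lem:choice}
There are finite sets $\mathcal C_n$ of patterns, with $E_c=E_n/2$ for $c\in\mathcal C_n$, such that each stable trajectory of energy $E_n$ has a sufficient set of strict occurrences of patterns in $\mathcal C_1\cup\dots\cup\mathcal C_n$.
\end{lem}
\begin{proof}
Labels play no role here. For a given set of patterns the required property is open, by Proposition \ref{prop:mfd} (3). We use induction on $n$. Let $\bp$ have energy $E_n$. If $\bp$ has a transit point, its pieces have smaller energy, and the earlier patterns suffice by Lemma \ref{lem:suff} (1). Otherwise take the patterns of Lemma \ref{lem:suff} (2), with $E_c=E_n/2$ and $\ell_c$ so large that the placements are strict occurrences. By compactness, finitely many of these patterns, with the earlier ones, serve all trajectories of energy $E_n$.
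\end{proof}

\begin{choi}
Fix such sets $\mathcal C_n$. Let $O_\bp$ be the set of \emph{all} occurrences in $\bp$ of patterns in $\bigcup_n\mathcal C_n$.
\end{choi}

This is the only global choice in the construction. A disc and its window lie between two consecutive transit points. So if $\bp$ is cut at transit points into $\bp_1,\dots,\bp_k$, then
\begin{equation}\label{eq:additive}
O_\bp=O_{\bp_1}\sqcup\dots\sqcup O_{\bp_k}.
\end{equation}

\begin{lem}\label{lem:usc}
The set $O_\bp$ is finite and sufficient. For every $\bp$-framed stable trajectory $\bq$ close to $\bp$, the set $O_\bq$ is contained in the continuation of $O_\bp$.
\end{lem}
\begin{proof}
Let $\bq_n\to\bp$ be framed stable trajectories, with an occurrence $(c_n,\phi_n)$ in each. For large $n$ they have the energy of $\bp$, so by Definition \ref{def:occ} (2) only finitely many patterns can appear. Pass to a subsequence with $c_n=c$. By Definition \ref{def:occ} (1), the Arzel\`a--Ascoli theorem and Lemma \ref{lem:discs}, we may assume $\phi_n\to\phi$. The limit satisfies (1) and $\Lambda_f(\bar u\circ\phi)=0$. It is a placement by the choice of $\epsilon_c$.

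A compact set of non-special points outside the window of $\phi$ is eventually outside the window of $\phi_n$, and its energy converges. Since the total energies agree, $\phi$ satisfies (2). So $(c,\phi)\in O_\bp$, and $\phi_n$ is its continuation for large $n$.

Taking $\bq_n=\bp$ shows that $O_\bp$ is finite. The last assertion follows by contradiction. Finally, $O_\bp$ contains a sufficient set by Lemma \ref{lem:choice}.
\end{proof}

\subsection{Kuranishi charts}
Put $\widetilde V_\bp=\widetilde V(\bp,O_\bp)$. The group $\Gamma=\Aut(\bp)$ permutes $O_\bp$. By Lemma \ref{lem:frames} (1) and Proposition \ref{prop:mfd} (1), $\Gamma$ and a neighborhood of $1\in G$ act smoothly on $\widetilde V_\bp$ near $\bp$. The infinitesimal action of $G$ at $\bp$ is injective, since $\Gamma$ is finite.

Choose a small $\Gamma$-invariant submanifold $V_\bp$ through $\bp$ complementary to the $G$-orbit. Then $G\times V_\bp\to\widetilde V_\bp$ is a diffeomorphism near $(1,\bp)$. The orbit of $\bp$ lies in a fiber of $(\sigma,\ev_+)$, so
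\begin{equation}\label{eq:subm}
(\sigma,\ev_+)\text{ is a submersion on }V_\bp .
\end{equation}

Let $\mathcal T$ be the \emph{set} of isomorphism classes of pairs $(\bx,e)$ satisfying \eqref{eq:thick}. Here $\bx$ is a curve, and $e$ assigns a vector in $\Ob_c$ to each placement of a chosen pattern $c$, all but finitely many being zero.

\begin{lem}\label{lem:proper}
If $V_\bp$ is small, every isomorphism between two of its members $(\bx,e)$, $(\bx',e')$ is induced by a unique element of $\Gamma$. In particular $V_\bp/\Gamma\to\mathcal T$ is injective. The action of $\Gamma$ is free on a dense subset.
\end{lem}
\begin{proof}
Let $\iota_n:y_n\to y_n'$ be isomorphisms, with $y_n,y_n'\to\bp$ in $V_\bp$. Take discs $\phi_j$ in $\bp$ as in Lemma \ref{lem:suff} (2), and regard them as discs in $y_n$ by means of $z_j$. By Lemma \ref{lem:discs}, along a subsequence each $\iota_n\circ\phi_j$ converges to a disc in a nontrivial component of $\bp$. Different $j$ give different components, since two different coordinates $z_j$ on $y_n$ are not related by affine maps with an invertible limit.

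Mark $y_n$ by $z_\pm$ and the points $\phi_j(0),\phi_j(\frac12)$, and mark $y_n'$ by their images. These isomorphic sequences converge to $\Sigma_\bp$ with two stable markings. Since $\overline\M_{0,k}$ is a Hausdorff fine moduli space, $\iota_n$ converges to an automorphism $\kappa$ of $(\Sigma_\bp,z_\pm)$. It preserves $\bar u$, so $\kappa\in\Gamma$. In each coordinate $z_j$, the map $\iota_n\kappa^{-1}$ is an element of $G_j$ tending to the identity. Thus $y_n'=g_n\kappa y_n$ with $g_n\to1$, and $g_n=1$ for large $n$ because $V_\bp$ is a slice. This proves existence, by contradiction.

Different elements of $\Gamma$ act differently on $\Sigma_\bp\subset(\PP)^I$, hence on nearby curves. This proves uniqueness. By \eqref{eq:subm}, curves without bubbles are dense in $V_\bp$. Their automorphisms are translations, so those of finite order are trivial.
\end{proof}

Take $V_\bp$ so small that Lemmas \ref{lem:usc} and \ref{lem:proper} hold on it. Define
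\[
U_\bp=V_\bp/\Gamma\subset\mathcal T,\quad
\Ob_\bp=(V_\bp\times\Ob_{O_\bp})/\Gamma,\quad
s_\bp(\bx,e)=e,\quad\psi_\bp(\bx,0)=[\bx].
\]
The map $\psi_\bp$ is continuous and injective. It is also open. Indeed, by Lemma \ref{lem:frames} (2), trajectories converging to a point of its image have $\bp$-framed representatives converging in $\widetilde V_\bp$, and $G$ moves these into $V_\bp$. So we have a Kuranishi chart. Its germ does not depend on the frame or on the slice.

\subsection{Coordinate changes}
Let $\bq\in V_\bp$ have $e=0$, and let $O'$ be the continuation of $O_\bp$ to $\bq$. Then $O_\bq\subset O'$, and both are sufficient.

By Lemma \ref{lem:frames} (2), $\widetilde V_\bp$ is near $\bq$ the product of $\widetilde V(\bq,O')$ and the space of parameters $(a_j,\sigma_j)_{j\in I'}$. Both directions of this identification are smooth, by Proposition \ref{prop:mfd} (1). Dividing by $G$ identifies $V_\bp$, near $\bq$, with a slice in $\widetilde V(\bq,O')$.

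Next, $\widetilde V_\bq\subset\widetilde V(\bq,O')$ is the zero set of the component of $e$ in $\Ob_{O'}/\Ob_{O_\bq}$. This component is a submersion on the fibers of $(a,\sigma)$, since $O_\bq$ is sufficient. So $\widetilde V_\bq$ is a submanifold, and $de$ identifies its normal bundle with $\Ob_{O'}/\Ob_{O_\bq}$. Its two smooth structures agree, again by Proposition \ref{prop:mfd} (1).

It follows that a neighborhood of $\bq$ in $U_\bq$ is contained in $U_\bp$, as a subset of $\mathcal T$, and that the inclusion is a coordinate change. It preserves isotropy groups by Lemma \ref{lem:proper}. The bundle map is extension by zero of functions on placements. \emph{All coordinate changes are inclusions, so the cocycle condition holds.}

\begin{proof}[Proof of Theorem \ref{thm:kura}]
So far the labels were arbitrary and the charts have no boundary. For $\M(\alpha_-,\alpha_+)^{\boxplus1}$ impose $\sigma_j\ge-1$ for all mainstream $j$, and for $\M(\alpha_-,\alpha_+)$ impose $\sigma_j\ge0$. These conditions concern only the labels, so they are intrinsic. By \eqref{eq:subm} they cut out orbifolds with corners, the inclusions preserve the corner strata, and $\ev_+$ is a submersion on each stratum.

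The second structure is the restriction of the first. Where $\sigma_j<0$, no equation involves $\sigma_j$ and no change of frame moves it. There the charts and coordinate changes are products with an interval.
\end{proof}

\section{Compatibility at the boundary and corners}\label{sec:compat}

\subsection{Fiber products}
We treat the two systems together. Let $\sigma_*=0$ for $\M$, and $\sigma_*=-1$ for $\M^{\boxplus1}$. The group $\Gamma$ acts trivially on the mainstream, since it is finite and acts there by translations. So a point of the normalized corner $\widehat S_k$ is a trajectory with $k$ chosen transit points of label $\sigma_*$.

\begin{prop}\label{prop:corner}
Cutting at the chosen transit points is an isomorphism of K-spaces from $\widehat S_k$ to the disjoint union of the fiber products with $k+1$ factors. These isomorphisms satisfy Axiom (XII).
\end{prop}
\begin{proof}
Cut $\bp$ into $\bp_1,\dots,\bp_{k+1}$. A frame of $\bp$ is a frame of each piece, and $G$ and $\Gamma$ are the products of the groups of the pieces. By \eqref{eq:additive}, $\Ob_{O_\bp}$ is the direct sum of the $\Ob_{O_{\bp_i}}$, and \eqref{eq:thick} splits into the equations of the pieces.

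So the part of $\widetilde V_\bp$ where the chosen $\sigma_j$ equal $\sigma_*$ is homeomorphic, near $\bp$, to the fiber product of the $\widetilde V_{\bp_i}$. The latter is a submanifold of the product, because $\ev_+$ is a submersion. The identification is smooth in both directions by Proposition \ref{prop:mfd} (1). Dividing by $G$ and $\Gamma$ identifies the charts.

Cutting is defined on $\mathcal T$, so it commutes with the coordinate changes. Cutting in two steps is the same as cutting at once, which is (XII).
\end{proof}

\subsection{Dimension and orientation}
Let $u$ be a cylinder with limits $\gamma_\pm$. Let $D_u^0$ be the linearized Floer operator on sections whose limit at $+\infty$ is zero and whose limit at $-\infty$ is free in $T\Per(H)$. It has the same kernel and cokernel as the operator on the spaces with weight $e^{\delta\tau}$, which is also the weight used for $P_{\gamma,w}$. Conjugation by this weight replaces each $A_\gamma$ by $A_\gamma-\delta$, which has no imaginary spectrum. So the linear gluing theory of the non-degenerate case applies. We need it in the following form.

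\begin{lem}[Floer--Hofer \cite{FH}]\label{lem:FH}
Glue the positive end of a Cauchy--Riemann operator $D_1$ to the negative end of $D_2$, all asymptotic operators having no imaginary spectrum. Then the index is additive, and there is an isomorphism
\[
\det D_2\otimes\det D_1\cong\det(D_2\#D_1),
\]
canonical up to a positive factor, continuous in families and associative.

It can be computed as follows. Let $\mathsf D_i$ be a surjective operator obtained from $D_i$ by adding a finite dimensional complex space to the domain and a compact operator supported in a compact set. Let $l_i$ be a finite collection of functionals, supported in a compact set, such that $(\mathsf D_i,l_i)$ is invertible. Let $\mathsf D_T$ be operators on the glued domains whose distance from $\mathsf D_2\#_T\mathsf D_1$ tends to zero. For large $T$ the operator $(\mathsf D_T,l_2,l_1)$ is invertible, and the isomorphism is induced by the resulting identification $\ker\mathsf D_T\cong\ker\mathsf D_2\oplus\ker\mathsf D_1$.
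\end{lem}

Self-adjointness of the asymptotic operators is not needed. Indeed, take cutoff functions with $\chi_1^2+\chi_2^2=1$ which vary on the middle third of the neck, with slope $O(1/T)$. Then $\sum_i\chi_i(\mathsf D_i,l_i)^{-1}\chi_i$ is a two-sided inverse of $(\mathsf D_T,l_2,l_1)$ up to an error tending to zero. The same formula with two necks gives associativity.

\begin{prop}\label{prop:ori}
Both systems satisfy Axioms (VI) and (VII), and the isomorphism of Proposition \ref{prop:corner} for $k=1$ has the sign required in Axiom (X).
\end{prop}
\begin{proof}
We begin with $\M(\alpha_-,\alpha_+)$. In a chart $U$, let $U^\circ$ be the set of curves whose domain is a single cylinder. Near such a curve, $U$ is the quotient of a fiber of $(a,\sigma)$ by translation, by Lemma \ref{lem:frames} (2). Let $\mathsf D$ be the linearization of \eqref{eq:thick}, and put $F=\ker\mathsf D\cap\ker d\,\ev_+$. Let $\xi=-\partial_\tau u$ be the generator of translation toward $+\infty$. By Proposition \ref{prop:mfd} (2),
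\begin{equation}\label{eq:ori}
TU\oplus\R\xi\cong\ker\mathsf D\cong TR_{\alpha_+}\oplus F .
\end{equation}

Up to a compact operator, $F$ is the kernel of the surjective stabilization of $D_u^0$ by the complex space $\Ob_{O_\bp}$. Gluing $D_u^0$ to $P_{\gamma_-,w}$ gives an operator of the type $P_{\gamma_+,w\#u}$. So Lemma \ref{lem:FH} gives
\[
\dim F-\dim\Ob_{O_\bp}=\mu(\alpha_+)-\mu(\alpha_-),\qquad o(F)\otimes o_{R_{\alpha_-}}\cong o_{R_{\alpha_+}} .
\]
With \eqref{eq:ori}, these are (VI) and (VII) over $U^\circ$. The isomorphism is intrinsic. It is compatible with coordinate changes, because a determinant line does not depend on the stabilization used to describe it.

By \eqref{eq:subm}, the uniformizing chart of $U$ is locally a product of half-intervals, discs and a ball, and $U^\circ$ is obtained by deleting the origins of the half-intervals and the discs. This subset is dense and connected. So the isomorphism of local systems extends uniquely over $U$, and remains invariant and compatible.

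It suffices to check the sign at boundary points whose two pieces are single cylinders, since these are dense in the boundary. Let $U_1$ and $U_2$ be charts of $\M(\alpha_-,\alpha)$ and $\M(\alpha,\alpha_+)$ containing the pieces. Trivialize locally the systems $o_R$ and $\det TR$. By Lemma \ref{lem:frames} (2) we may use a frame $(z_1,z_2)$. The framed solutions then have a single parameter $\sigma$, and $G=\R_{>0}^2$ has generators $\xi_1,\xi_2$.

The spaces $\ker d\sigma$ and $F=\ker d\sigma\cap\ker d\,\ev_+$ form vector bundles. At $\sigma=0$, the space $F$ is an extension of $F_2$ by $F_1$. Choose for $l_i$ point evaluations and components of $e$ which are coordinates on $F_i$. Then $(l_2,l_1)$ trivializes $F$ nearby. By Lemma \ref{lem:FH} and associativity, the orientation of $F$ for $\sigma>0$ tends to that of $F_2\oplus F_1$.

Write $F_1=F_1'\oplus\R\xi_1$, so that $TU_1=TR_\alpha\oplus F_1'$. By the convention of \cite[Section 8.2]{Lag}, the fiber product $U_2\times_{R_\alpha}U_1$ is oriented as $TU_2\oplus F_1'$. At $\sigma=0$ we therefore have
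\begin{align*}
\ker d\sigma&=TU_2\oplus\R\xi_2\oplus F_1'\oplus\R\xi_1\\
&=(-1)^{\dim U_2}\ \R\xi_2\oplus T(U_2\times_{R_\alpha}U_1)\oplus\R(\xi_1+\xi_2).
\end{align*}
For $\sigma>0$, the field $\xi_1+\xi_2$ is the translation $\xi$ of the glued cylinder. Since $z_2=\lambda(\sigma)z_1$, we have $d\sigma(\xi_2)>0$. Let $\partial_\sigma$ be tangent to the slice, with $d\sigma(\partial_\sigma)=1$. Then $\xi_2-d\sigma(\xi_2)\partial_\sigma$ extends $\xi_2$ inside $\ker d\sigma$, and it projects to a negative multiple of $\partial_\sigma$ in $TU$. This is an outward normal. Comparing with \eqref{eq:ori}, the boundary orientation is $(-1)^{\dim U_2}$ times the fiber product orientation. The obstruction spaces are even dimensional, so this is the sign in (X).

For $\M^{\boxplus1}$, transport everything along the collar intervals, on which the charts are products. The face $\sigma_j=-1$ is a translate of $\sigma_j=0$, so the dimension and the sign are unchanged.
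\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Axioms (I)--(III) were checked in Section \ref{sec:floer}. Theorem \ref{thm:cpt} gives compactness and (IX). Axiom (V) holds because stable trajectories have positive energy. Theorem \ref{thm:kura} gives (IV) and statement (3). Propositions \ref{prop:corner} and \ref{prop:ori} give (VI), (VII) and (X)--(XII).

The charts make no reference to capping discs. The orientation isomorphism uses one, but a change of capping glues a complex operator into the cap, and this commutes with gluing $D_u^0$ to the end. So $\M(\alpha_-,\alpha_+)$ and $\M(g\alpha_-,g\alpha_+)$ are the same K-space, with the same orientation isomorphism, for every $g\in\mathfrak G$. This is (VIII).
\end{proof}

\end{document}
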